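\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}

\title{A short proof of Yamamoto's sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yamamoto's sum formula for multiple $L$-values.
The binomial theorem turns the whole alternating sum into one double
integral, and a change of variables evaluates it.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\N$ is the set of positive integers and $k>n$ are two fixed
elements of it. For $\bm=(m_1,\ldots,m_n)\in\N^n$ we abbreviate
$m_1+\cdots+m_j$ to $M_j$. According to the sum formula of
Granville \cite{G97} and Zagier, the multiple zeta values
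\[\zeta(\bk)=\sum_{\bm\in\N^n}\frac{1}{M_1^{k_1}\cdots M_n^{k_n}}
\qquad\bigl(\bk=(k_1,\ldots,k_n)\in\N^n,\ k_n\geq 2\bigr)\]
with $k_1+\cdots+k_n=k$ add up to $\zeta(k)$.
Essouabri, Matsumoto and Tsumura \cite{EMT11} conjectured an extension
in which $\zeta(k)$ is replaced by a general Dirichlet series, and
established it for $n\leq 3$. Yamamoto \cite{Y15} settled the conjecture
for all $n$. The aim of this note is to simplify the proof.

The statement involves the sets of indices
\[I(r)=\bigl\{\bk\in\N^n\bigm| k_1+\cdots+k_n=k,\ k_n\geq 2,\
k_j=1\text{ for }j<r\bigr\}\qquad(1\leq r\leq n)\]
and, for $f\colon\N\to\C$ and $\emptyset\ne J\subset\{1,\ldots,n\}$,
the series
\[L(\bk,f,J)=\sum_{\bm\in\N^n}
\frac{f\bigl(\sum_{j\in J}m_j\bigr)}{M_1^{k_1}\cdots M_n^{k_n}}.\]

\begin{thm}[{\cite[Theorem 1.1]{Y15}}]\label{thm:main}
Suppose that $L(\bk,f,J)$ converges absolutely for every nonempty
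$J\subset\{1,\ldots,n\}$ and every $\bk\in I(\max J)$. Then
\begin{equation}\label{eq:main}
\sum_{\emptyset\ne J\subset\{1,\ldots,n\}}\ \sum_{\bk\in I(\max J)}
(-1)^{\lvert J\rvert-1}L(\bk,f,J)=\sum_{m=1}^\infty\frac{f(m)}{m^k}.
\end{equation}
\end{thm}

The only earlier proof for general $n$ that we know of is Yamamoto's.
It evaluates the contribution of each cardinality $\lvert J\rvert$
separately, by a shuffle identity, an induction with partial fractions
and repeated telescoping, and then cancels the resulting harmonic sums
against one another. We group the sets $J$ by $\max J$ only.
For $f(m)=t^m$ with $0<t<1$ this removes the signs at the outset, and the
$n$ groups turn out to be the $n$ terms of a binomial expansion under an
integral sign. None of the four ingredients just listed is then needed.

The tools are known ones. The proofs of the classical sum formula by
Zagier and by Ochiai use iterated integrals (see \cite{I11} for Ochiai's
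method). Writing sums of multiple zeta values as double integrals of
powers of logarithms is a technique of Eie and his collaborators
(\cite{ELO09}; see also \cite[Proposition 1.2]{CE16}), and at $t=1$ our
computation reduces to the known proof of the classical formula by such
an integral. The passage to $f(m)=t^m$ and the products
$\prod_j(1-t^{m_j})$ appear in \cite[\S1]{Y15}, where they serve to
restate the theorem. The M\"obius transformation in \S\ref{sec:third} is
the one by which Hirose, Iwaki, Sato and Tasaka \cite[\S3.1]{HIST17},
following Okuda \cite{O05}, prove their duality formula.
(Their sum formula \cite[Theorem 1.2]{HIST17} is a different identity,
concerning the part $J=\{1\}$ of \eqref{eq:main}.)
Our contribution is the observation that the alternating sum collapses
to the single integral \eqref{eq:double}. No result of these papers is
assumed below.

\bigbreak

Write $\Phi(f)$ for the left-hand side of \eqref{eq:main}.
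The theorem will be deduced from a special case.

\begin{prop}\label{prop:power}
Let $0<t<1$ and $f_t(m)=t^m$. Then $\Phi(f_t)=\sum_{m=1}^\infty t^m/m^k$.
\end{prop}

To see that this is enough, let $\delta_m$ be the indicator function of
$\{m\}$ and put $c_m=\Phi(\delta_m)$. The series occurring in
$\Phi(\delta_m)$ and $\Phi(f_t)$ converge absolutely, being dominated by
those for $\zeta(\bk)$. For any $f$ as in Theorem \ref{thm:main},
absolute convergence allows us to collect the terms of each $L(\bk,f,J)$
according to the value of $\sum_{j\in J}m_j$, so that
\[\Phi(f)=\sum_{m=1}^\infty c_mf(m).\]
Taking $f=f_t$ and comparing coefficients with Proposition
\ref{prop:power}, we get $c_m=m^{-k}$ for all $m$.
This gives \eqref{eq:main} for every such $f$.

The proof of Proposition \ref{prop:power} has three steps:
\begin{enumerate}
\item[(i)] Express the sum over $\bk\in I(r)$ as an integral
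(Lemma \ref{lem:simplex}).
\item[(ii)] Carry out the sums over $J$ and $\bm$, leaving a double
integral (Proposition \ref{prop:double}).
\item[(iii)] Evaluate the double integral.
\end{enumerate}

\section{First step}
Put $h=k-n-1\geq 0$. For an integer $a\geq 0$ and $0<x<1$, let
\[\ell_a(x)=\frac{1}{a!}\Bigl(\log\frac1x\Bigr)^a.\]
Euler's gamma integral and the multinomial theorem read
\begin{gather}
\int_0^1x^{m}\ell_a(x)\frac{dx}{x}=\frac{1}{m^{a+1}}\qquad(m\in\N),
\label{eq:gamma}\\
\sum_{\substack{a_1,\ldots,a_s\geq 0\\ a_1+\cdots+a_s=a}}
\ell_{a_1}(x_1)\cdots\ell_{a_s}(x_s)=\ell_a(x_1\cdots x_s).
\label{eq:multinomial}
\end{gather}
We denote the simplex $0<u_1<\cdots<u_n<v<1$ by $\Delta$.

\begin{lem}\label{lem:simplex}
For $\bm\in\N^n$ and $1\leq r\leq n$,
\[\sum_{\bk\in I(r)}\frac{1}{M_1^{k_1}\cdots M_n^{k_n}}
=\int_\Delta\ell_h\Bigl(\frac{u_r}{v}\Bigr)
\prod_{j=1}^n u_j^{m_j-1}du_j\cdot\frac{dv}{v}.\]
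\end{lem}

\begin{proof}
As $\bk$ runs over $I(r)$, the tuple
$(a_1,\ldots,a_n)=(k_1-1,\ldots,k_{n-1}-1,k_n-2)$ runs over all tuples of
nonnegative integers with sum $h$ such that $a_j=0$ for $j<r$.
The summand is $M_1^{-a_1-1}\cdots M_n^{-a_n-1}\cdot M_n^{-1}$.
Applying \eqref{eq:gamma} to these $n+1$ factors and summing by
\eqref{eq:multinomial}, we find that the left-hand side equals
\[\int_{(0,1)^{n+1}}\ell_h(x_r\cdots x_n)\,
x_1^{M_1}\cdots x_n^{M_n}v^{M_n}\,
\frac{dx_1}{x_1}\cdots\frac{dx_n}{x_n}\frac{dv}{v}.\]
Now keep $v$ and put $u_j=x_j\cdots x_nv$. This maps the cube bijectively
onto $\Delta$, and turns $x_r\cdots x_n$ into $u_r/v$, the monomial into
$u_1^{m_1}\cdots u_n^{m_n}$, and the measure into
$\frac{du_1}{u_1}\cdots\frac{du_n}{u_n}\frac{dv}{v}$.
\end{proof}

\section{Second step}
From here on $0<t<1$. Every interchange of an infinite sum with an
integral, or of two integrals, will involve only nonnegative functions,
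and so is justified by Tonelli's theorem.

\begin{prop}\label{prop:double}
We have
\begin{equation}\label{eq:double}
\Phi(f_t)=\iint_{0<u<v<1}\ell_h\Bigl(\frac uv\Bigr)\,
\ell_{n-1}\Bigl(\frac{1-v}{1-tu}\Bigr)\frac{t\,du}{1-tu}\frac{dv}{v}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi_r$ be the contribution to $\Phi(f_t)$ of the sets $J$ with
$\max J=r$. These sets share the index set $I(r)$, and their numerators
add up to
\[\sum_{\max J=r}(-1)^{\lvert J\rvert-1}\prod_{j\in J}t^{m_j}
=(1-t^{m_1})\cdots(1-t^{m_{r-1}})\,t^{m_r}.\]
Multiply the identity of Lemma \ref{lem:simplex} by this positive number
and sum over $\bm$. Each $m_j$ is summed by the geometric series, and we
get
\[\Phi_r=\int_\Delta\ell_h\Bigl(\frac{u_r}{v}\Bigr)
\prod_{j<r}\Bigl(\frac{du_j}{1-u_j}-\frac{t\,du_j}{1-tu_j}\Bigr)
\cdot\frac{t\,du_r}{1-tu_r}\cdot
\prod_{j>r}\frac{du_j}{1-u_j}\cdot\frac{dv}{v}.\]
Fix $u=u_r$ and $v$. The integrand is symmetric in the $r-1$ variables
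lying in $(0,u)$, and also in the $n-r$ variables lying in $(u,v)$.
We may therefore drop the ordering within these two groups if we divide
by $(r-1)!\,(n-r)!$. Since
\[\int_0^u\Bigl(\frac{dw}{1-w}-\frac{t\,dw}{1-tw}\Bigr)
=\log\frac{1-tu}{1-u},\qquad
\int_u^v\frac{dw}{1-w}=\log\frac{1-u}{1-v},\]
the result is
\[\Phi_r=\iint_{0<u<v<1}\ell_h\Bigl(\frac uv\Bigr)\,
\ell_{r-1}\Bigl(\frac{1-u}{1-tu}\Bigr)\,
\ell_{n-r}\Bigl(\frac{1-v}{1-u}\Bigr)\frac{t\,du}{1-tu}\frac{dv}{v}.\]
By the binomial theorem, that is, \eqref{eq:multinomial} with $s=2$,
the sum over $r=1,\ldots,n$ is \eqref{eq:double}.
\end{proof}

\section{Third step}\label{sec:third}
We take the arguments of $\ell_h$ and $\ell_{n-1}$ in \eqref{eq:double}
as new variables. With $x=u/v$, the domain becomes the square $0<x,v<1$,
and $du\,dv/v$ becomes $dx\,dv$. For fixed $x$, the function
\[y=\frac{1-v}{1-txv}\]
decreases from $1$ to $0$ as $v$ goes from $0$ to $1$, with derivative
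\[\frac{\partial y}{\partial v}=-\frac{1-tx}{(1-txv)^2}
=-\frac{1-txy}{1-txv}.\]
Thus the measure $dv/(1-txv)$ becomes $dy/(1-txy)$. Expanding the
geometric series and using \eqref{eq:gamma}, we arrive at
\[\Phi(f_t)=\int_0^1\!\!\int_0^1\ell_h(x)\,\ell_{n-1}(y)\,
\frac{t\,dx\,dy}{1-txy}
=\sum_{m=1}^\infty\frac{t^m}{m^{h+1}\,m^{n}}
=\sum_{m=1}^\infty\frac{t^m}{m^k}.\]
This establishes Proposition \ref{prop:power}, and with it
Theorem \ref{thm:main}. \qed

\end{document}
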